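\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{definition}
\newtheorem{exa}{Example}

\title{Maximal Configurations for Rational Curves of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brugall\'e and Puignau proved that in any enumerative problem about conics
meeting linear subspaces of $\CP^n$, all solutions can be real. We prove the
same for rational curves of any degree $d$ in two situations: when $d+1$ of the
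subspaces are linearly independent, and when $d\ge n$ and there are at most
$d+4$ subspaces. The second case follows by Gale duality from a maximality
theorem for conics subject to both tangency and incidence conditions, valid in
every dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Rational curves of degree $d$ in $\CP^n$ depend on $(n+1)d+n-3$ parameters, and
those which meet a given linear subspace of codimension $l$ form a family of
codimension $l-1$. Fix $n\ge 2$ and integers $2\le l_j\le n$ such that
\begin{equation}\label{dim}
\sum_{j=1}^{\gamma}(l_j-1)=(n+1)d+n-3 .
\end{equation}
If $\omega=\{L_1,\dots,L_\gamma\}$ is a generic configuration of linear
subspaces with $\codim L_j=l_j$, then finitely many rational curves of degree
$d$ meet every $L_j$. Their number is the Gromov--Witten invariant
$N_{d,n}(l_1,\dots,l_\gamma)$. The problem is called \textit{maximal} if all
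these curves are real for some generic real $\omega$.

The question of which problems are maximal goes back to Fulton
\cite[\S 7.2]{F}. The two general answers that we know of in the literature
concern the two lowest degrees:
\begin{itemize}
\item every problem with $d=1$ is maximal (Sottile \cite{Sot1});
\item every problem with $d=2$ is maximal (Brugall\'e and Puignau \cite{BP},
after Brugall\'e and Mikhalkin \cite{BM} for $n=3$).
\end{itemize}
In higher degree, one has isolated cases such as the $12$ plane cubics through
$8$ points (see \cite{BP}) and the $4$ space quartics through $8$ points
(Koll\'ar \cite{Kol}). There are also the problems with $\gamma=d+3$. These
amount to counting the $d$-planes which meet all the $L_j$, so they are maximal
by \cite{Sot2}.

\vspace{2ex}
We show that the hypothesis $d\le 2$ can be replaced by either of two
hypotheses which put no bound on the degree. Linear subspaces of $\CP^n$ are
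\textit{independent} if the corresponding vector subspaces of $\C^{n+1}$ are in
direct sum. Part (i) below is Proposition \ref{independent}, and part (ii)
follows from Propositions \ref{gale} and \ref{conics}.

\begin{thm}\label{main}
Let $d\ge1$, $n\ge 2$, and $2\le l_1,\dots,l_\gamma\le n$ satisfy \eqref{dim}.
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] some $d+1$ of the constraints are generically independent, that is,
after renumbering, $\sum_{j=1}^{d+1}(n+1-l_j)\le n+1$;
\item[(ii)] $d\ge n$ and $\gamma\le d+4$.
\end{enumerate}
Then there is a generic configuration of real linear subspaces of codimensions
$l_1,\dots,l_\gamma$ for which all $N_{d,n}(l_1,\dots,l_\gamma)$ rational curves
of degree $d$ meeting them are real.
\end{thm}

In (i) the remaining constraints are arbitrary, so we get infinitely many
maximal problems in each degree. They include every problem about rational
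normal curves of $\CP^n$ in which at least $n+1$ constraints are points.

Part (ii) reaches curves which are not linearly normal. When $d>n$, equality
\eqref{dim} forces $\gamma\ge d+4$, and (ii) covers all problems attaining this
bound. For each $n\ge3$ the degree may be any integer between $n$ and
$(3n-1)/2$. In particular, \textit{for every odd $n$, all rational curves of
degree $(3n-1)/2$ through $(3n+7)/2$ suitable generic points of $\R P^n$ are
real}. Koll\'ar's quartics are the case $n=3$.

\vspace{1ex}
We deduce (ii) from a result about tangency conditions, a direction suggested in
\cite{BP}. A smooth conic is said to be \textit{tangent} to a linear subspace
$T$ if one of its tangent lines lies in $T$. This imposes $2\codim T-1$
conditions.

\begin{thm}\label{tangent}
Let $k_1,\dots,k_\alpha\ge 1$ and $l_1,\dots,l_\beta\ge 2$, where $\beta\ge0$,
satisfy
$$\sum_{j=1}^{\alpha}(2k_j-1)+\sum_{j=1}^{\beta}(l_j-1)=3s-1
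\qquad\text{and}\qquad \sum_{j=1}^{\alpha}k_j\ge 2s+1 .$$
Then there are generic real linear subspaces $T_j$ and $L_j$ of $\CP^s$, of
codimensions $k_j$ and $l_j$, such that every smooth conic tangent to all the
$T_j$ and meeting all the $L_j$ is real.
\end{thm}

For instance, all conics tangent to $3s-1$ hyperplanes of $\R P^s$ can be real.
Earlier reality results with tangency conditions include \cite{RTV} for plane
conics and \cite{BFS} for quadric surfaces.

\vspace{1ex}
Unlike those of \cite{BP}, our proofs use no tropical geometry. For (i), we
degenerate the constraints onto the boundary of a moduli space of stable maps.
This adapts the method used by Sottile in \cite{Sot2} and, for curves whose
marked points are prescribed on the source, in \cite{Sot3}.

For Theorem \ref{tangent}, we make $2s+1$ tangent hyperplanes osculate a rational
normal curve. The limit conics then come from rank three quadrics containing the
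dual curve. Such a quadric is described by a pencil and a divisor (see
\cite{Park}), and the pencils which occur are real by the solution of the
Shapiro conjecture \cite{EG,MTV}. The limit solutions are multiple, and as in
\cite{RTV} we have to deform them into real ones. The main point is that moving
a single hyperplane in a suitable direction does this for all of them at once.
The idea of specializing constraints to a curve which forces the shape of the
solutions also appears in \cite{Kol}.

\vspace{1ex}
We do not decide whether all problems \eqref{dim} are maximal. Our results do
not cover the $80160$ twisted cubics meeting $12$ lines, nor all problems with
$\gamma=d+4$ and $d<n$. We also do not know whether the inequality in Theorem
\ref{tangent} can be dropped.

\vspace{1ex}
Section \ref{sec:real} collects three lemmas which produce real solutions. In
section \ref{sec:gale} we reduce Theorem \ref{main}(ii) to a problem about
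conics. Theorem \ref{main}(i) is proved in section \ref{sec:indep}, and Theorem
\ref{tangent} in section \ref{sec:conics}.

\section{Real solutions}\label{sec:real}

A real configuration is \textit{maximal} if all its solutions are real. A
non-empty open set of real configurations is Zariski dense. So, to prove that a
problem is maximal, it suffices to find a non-empty open set of maximal
configurations. Here and below, ``open'' refers to the Euclidean topology.

A solution of a system of equations is \textit{simple} if it is a reduced
isolated point of the scheme of solutions. After a small perturbation of the
system, there is at most one solution near a simple one, and it is again simple.
If the systems and the original solution are real, then so is the nearby
solution, by uniqueness. Hence, as long as the solutions stay in a fixed compact
set, having only real and simple solutions is an open property of real systems.

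\subsection{Sections vanishing on a normal crossing divisor}
Let $X$ be a smooth projective variety of pure dimension $N$, defined over $\R$.
Let $Z_1,\dots,Z_r$ be smooth divisors, defined over $\R$ and meeting
transversally, and let $Z$ be their union. Neither $X$ nor the $Z_\nu$ need be
connected. A \textit{corner} is a point of $X$ lying on $N$ of the $Z_\nu$. A
section of a line bundle is \textit{adapted} if, on each connected component of
$X$, it either vanishes identically or has a reduced divisor contained in $Z$.

\begin{lem}\label{corners}
Suppose that all corners are real. For $i=1,\dots,N$, let
$\sigma_{i0},\dots,\sigma_{in}$ be real adapted sections, with no common zero,
of a real line bundle $\mathcal L_i$. Then for $(c_{ia})$ in a non-empty open
set of real matrices, all common zeros of the $N$ sections
$\sigma_i=\sum_a c_{ia}\sigma_{ia}$ are real and simple.
\end{lem}

\begin{proof}
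It is enough to find one such matrix. We use induction on $N$. If $N=0$, every
point of $X$ is a corner.

Let $N\ge 1$. The disjoint union $X'$ of the $Z_\nu$, with the divisors
$Z'_{\nu'}=\bigsqcup_{\nu\ne\nu'}Z_\nu\cap Z_{\nu'}$, has only real corners.
Adapted sections restrict to adapted sections on $X'$. By induction, for an open
set of choices of $\sigma_2,\dots,\sigma_N$, their common zeros on $Z$ are real.
By Bertini's theorem, we may also assume that they cut out a smooth curve
$\Gamma\subset X$ which meets $Z$ transversally, at smooth points of $Z$.

Put $\sigma_1=\sum_a\eps^a\sigma_{1a}$ with $\eps>0$. On a connected component
of $\Gamma$, let $a$ be the least index such that $\sigma_{1a}$ does not vanish
identically. The zeros of $\sigma_{1a}$ on this component are simple, and they
are real because they lie on $Z$. Since
$\eps^{-a}\sigma_1=\sigma_{1a}+O(\eps)$ there, the zeros of $\sigma_1$ are real
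and simple for small $\eps$.
\end{proof}

\subsection{Splitting multiple solutions}

\begin{lem}\label{roots}
Let $e_1,\dots,e_N\in\{1,2\}$, and let $c_1,\dots,c_N$ be convergent power
series in $(y_1,\dots,y_N,\eps)$ with real coefficients. Suppose that
$c_i(0)>0$ whenever $e_i=2$. Then there is a neighborhood of $0$ in $\C^N$ in
which, for all small $\eps>0$, every solution of
$$y_i^{e_i}=\eps\, c_i(y,\eps),\qquad i=1,\dots,N,$$
is real and simple.
\end{lem}

\begin{proof}
Write $\eps=\eta^2$. An equation with $e_i=2$ factors as
$(y_i-\eta\sqrt{c_i})(y_i+\eta\sqrt{c_i})=0$, where $\sqrt{c_i}$ is a real power
series. For $\eta\ne0$ the two factors have no common zero. Choose one factor in
each such equation. The resulting real system reduces to $y=0$ when $\eta=0$. By
the implicit function theorem, it has a unique solution near $0$ for small real
$\eta$, and this solution is real and simple.
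\end{proof}

\subsection{Real pencils}
Let $\Pol_\mu$ be the space of complex polynomials in $z$ of degree at most
$\mu$. Given a monic polynomial $P$ of degree $1\le\delta\le\mu$, let
$\Omega(P)$ be the set of pencils in $\Pol_\mu$ which contain a non-zero
multiple of $P$. It is a special Schubert variety of codimension $\delta-1$ in a
Grassmannian of dimension $2\mu-2$. Its equations are the $2\times2$ minors of
the map from the pencil to $\C[z]/(P)$.

\begin{thm}[Mukhin--Tarasov--Varchenko \cite{MTV}]\label{shapiro}
Let the $\zeta_j$ be distinct real numbers, and suppose that
$1\le\delta_j\le\mu$ and $\sum_j(\delta_j-1)=2\mu-2$. Then the intersection of
the varieties $\Omega\big((z-\zeta_j)^{\delta_j}\big)$ consists of real and
simple points.
\end{thm}

For pencils, the reality statement is due to Eremenko and Gabrielov \cite{EG}.
We need a version in which each $\zeta_j$ is replaced by a set of nearby points.
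Such problems are studied in \cite{EGSV}.

\begin{lem}\label{pencils}
Fix an integer $s$ and distinct real numbers $\zeta_0,\dots,\zeta_m$. For each
$j$, let $\Delta_j\subset\R$ be a finite set sufficiently close to $\zeta_j$.
Let $p,q$ be coprime polynomials such that $\rho=q/p$ has degree
$1\le\mu\le s$, and suppose that $\rho$ is constant on each of some subsets
$\Delta'_j\subset\Delta_j$. Then
\begin{equation}\label{plucker}
\sum_{j=0}^m\max(|\Delta'_j|-1,0)\le 2\mu-2 .
\end{equation}
If equality holds, then:
\begin{enumerate}
\item[(a)] the pencil $\langle p,q\rangle$ is real, and there are finitely many
possibilities for it;
\item[(b)] if $(\dot p,\dot q)\in\Pol_\mu^2$ is a first order deformation of
$(p,q)$ along which $\rho$ remains constant on each $\Delta'_j$, then
$\dot p,\dot q\in\langle p,q\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Discard the empty sets $\Delta'_j$, and put $\delta_j=|\Delta'_j|\le\mu$ and
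$P_j=\prod_{x\in\Delta'_j}(z-x)$. Near a pencil without base point, the
equations of $\Omega(P_j)$ say that $\rho$ is constant on $\Delta'_j$. The
polynomial $P_j$ is close to $(z-\zeta_j)^{\delta_j}$.

The Wronskian of a pencil in $\Omega((z-\zeta_j)^{\delta_j})$ is a non-zero
polynomial of degree at most $2\mu-2$, divisible by $(z-\zeta_j)^{\delta_j-1}$.
So these varieties have no common point if \eqref{plucker} fails. If equality
holds in \eqref{plucker}, Theorem \ref{shapiro} applies to them. Both
conclusions survive a small real perturbation of the polynomials, and there are
finitely many choices of $\mu$ and of the $\delta_j$. Assertion (b) expresses
that the intersection points are simple.
\end{proof}

\section{Gale duality for rational curves}\label{sec:gale}

\subsection{General method}
By a theorem of Goppa, the Gale transform of a set of points on a rational
normal curve lies on another rational normal curve (see \cite{EP}). We use the
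same construction with linear subspaces in place of points.

Put $k_j=n+1-l_j$ and $E=\bigoplus_{j=1}^\gamma\C^{k_j}$. A generic linear map
$\pi:E\to\C^{n+1}$ defines a generic configuration $\omega$, in which $L_j$ is
the projectivization of $\pi(\C^{k_j})$. Let $K=\ker\pi$, and let
$T_j\subset P(K)$ be the subspace on which the $j$-th component vanishes.

Consider a solution for $\omega$, parameterized by a polynomial map
$f:\C\to\C^{n+1}$ of degree at most $d$. Since $\omega$ is generic, the curve
meets the $L_j$ at distinct parameters $t_j$, which we may assume finite. Write
$f(t_j)=\pi(v_j)$ with $v_j\in\C^{k_j}\setminus\{0\}$. Suppose that
$e=\gamma-d-2$ is positive, and define
\begin{equation}\label{psi}
\psi(\tau)=\left(\frac{(\tau-t_j)^e}{\prod_{i\ne j}(t_j-t_i)}\;v_j
\right)_{1\le j\le\gamma}\in E .
\end{equation}

\begin{lem}\label{dual curve}
The map $\psi$ takes its values in $K$, and its $e+1$ coefficients are linearly
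independent.
\end{lem}

\begin{proof}
By Lagrange interpolation, $\sum_j P(t_j)/\prod_{i\ne j}(t_j-t_i)=0$ for every
polynomial $P$ of degree at most $\gamma-2$. Taking $P(t)=(\tau-t)^ef(t)$ gives
$\pi(\psi(\tau))=0$. A linear relation between the coefficients of $\psi$ would
give a non-zero polynomial of degree at most $e$ vanishing at the $\gamma>e$
points $t_j$.
\end{proof}

Thus $\psi$ parameterizes a curve of degree $e$ in $P(K)$, along which the
equations of $T_j$ vanish to order $e$ at $t_j$. When $\gamma=d+3$, it is a line
meeting all the $T_j$, and we are back to Schubert calculus.

\subsection{The case $\gamma=d+4$}
Now $\psi$ is a smooth conic, tangent to $T_j$ at $\psi(t_j)$. Put $s=2n+1-d$.
Equality \eqref{dim} gives $\sum k_j=3n+3-d$, hence
\begin{equation}\label{numerics}
\sum_j k_j=(n+1)+(s+1),\qquad \sum_j(2k_j-1)=3s-1,\qquad
\sum_j k_j=2s+1+(d-n).
\end{equation}
So the hypotheses of Theorem \ref{tangent}, with $\beta=0$, hold exactly when
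$d\ge n$. We use that theorem in the precise form of Proposition \ref{conics},
which is proved in section \ref{sec:conics}: for a non-empty open set of real
equations of the $T_j$, all tangent conics and their tangency points are real.

\begin{prop}\label{gale}
If $d\ge n$ and $\gamma\le d+4$, then the problem is maximal.
\end{prop}

\begin{proof}
From \eqref{dim} and $l_j\le n$ we get
$\gamma(n-1)\ge(d+1)(n-1)+2(d-1)$. So $\gamma\ge d+3$, with equality only if
$d=n$ and all constraints are points. In that case the solution is the unique
rational normal curve through $n+3$ points, which is real.

Let $\gamma=d+4$. Equations for subspaces $T_j\subset\CP^s$ of codimensions
$k_j$ form a linear map $\iota:\C^{s+1}\to E$, which is generically injective.
Proposition \ref{conics} gives a non-empty open set of real injective maps
$\iota$ defining maximal configurations. By \eqref{numerics}, the real
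surjections $\pi:E\to\C^{n+1}$ whose kernel is the image of such an $\iota$ form
a non-empty open set. Choose a generic $\pi$ in it.

Let $f$ be a solution for the corresponding configuration $\omega$. The conic
$\psi$ and its points $\psi(t_j)$ are real, so the $t_j$ have real cross-ratios.
Reparameterize $f$ so that all $t_j$ lie in $\R$, and form $\psi$ again. It
parameterizes a real conic and sends at least three real parameters to real
points, so it is real up to a constant factor. By \eqref{psi}, all the $v_j$ are
real after rescaling $f$. Then $f$ takes real values at $\gamma>d$ real points,
so it is real.
\end{proof}

\begin{exa}
If all constraints are points, then $n$ is odd, $s=(n+3)/2$, and the $T_j$ are
hyperplanes. Quartics through $8$ points of $\CP^3$ give conics tangent to $8$
planes of $\CP^3$. Curves of degree $7$ through $11$ points of $\CP^5$ give
conics tangent to $11$ hyperplanes of $\CP^4$.
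\end{exa}

\section{Maximal configurations with independent constraints}\label{sec:indep}

In this section we assume hypothesis (i) of Theorem \ref{main}. We take for
$L_1,\dots,L_{d+1}$ coordinate subspaces of $\CP^n$, spanned by disjoint sets of
basis vectors. Let $X$ be the subscheme of the space of stable maps
$\overline M_{0,\gamma}(\CP^n,d)$ defined by the conditions $\ev_j\in L_j$ for
$j\le d+1$.

We use the following facts from \cite{FP}. The space
$\overline M_{0,\gamma}(\CP^n,d)$ is projective, of pure dimension
$(n+1)d+n-3+\gamma$. The locus of maps without automorphisms is smooth and
carries a universal curve. On this locus the boundary is a normal crossing
divisor, whose local branches are defined by the smoothing parameters of the
nodes.

\subsection{The boundary of $X$}
Let $Z_1,\dots,Z_r$ be the following divisors on $X$, all defined over $\R$:
\begin{itemize}
\item for each splitting of the degree and of the marked points into two parts,
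the locus of maps with a node inducing this splitting;
\item for $j\le d+1$, the preimages under $\ev_j$ of the coordinate hyperplanes
of $L_j$.
\end{itemize}

\begin{lem}\label{X}
The variety $X$ is smooth of dimension $N=\sum_{i>d+1}l_i$. The divisors $Z_\nu$
are smooth and meet transversally, and all corners are real.
\end{lem}

\begin{proof}
A connected curve of degree $\delta$ spans a subspace of dimension at most
$\delta$. So if a stable map of degree $d$ passes through $d+1$ independent
points, its image has degree $d$ and lies in their span. The map is then
birational onto its image on the union of its non-contracted components, and it
has no automorphism.

Independent $(d+1)$-tuples of points form one orbit of $PGL_{n+1}(\C)$, and the
map $(\ev_1,\dots,\ev_{d+1})$ is equivariant. Over this orbit it is therefore an
analytically locally trivial fibration, compatibly with the boundary, and its
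fibers are smooth with normal crossing boundary. Restricting it to
$L_1\times\dots\times L_{d+1}$, we see that $X$ is smooth and that $Z$ has
normal crossings. The value of $N$ follows from \eqref{dim}.

Suppose that two nodes of one curve induce the same splitting. Then either the
part between them has degree $0$ and no marked point, or the two outer parts
have no marked point. The first case contradicts stability. In the second, the
outer parts have positive degree, so a connected curve of degree less than $d$
contains $d+1$ independent points, which is impossible. Hence each $Z_\nu$ is
smooth.

The diagonal torus acts on $X$ and preserves each $Z_\nu$. Since it is connected
and there are finitely many corners, it fixes each of them. So, for a corner,
every non-contracted component is mapped isomorphically onto a coordinate line,
and all nodes and marked points are mapped to coordinate points. A contracted
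component has exactly three special points, since otherwise we could move them
without leaving any $Z_\nu$. Such a stable map is defined over $\R$.
\end{proof}

\begin{lem}\label{adapted}
For $i>d+1$ and any homogeneous coordinate $x_a$, the section $\ev_i^*x_a$ of
$\ev_i^*\mathcal O(1)$ is adapted.
\end{lem}

\begin{proof}
Let $f$ be the universal map over $X$, let $S_j$ be the $j$-th marked section,
and put $\ell_j=\ev_j^*\mathcal O(-1)$. Each curve lies in the span of its first
$d+1$ marked points. So $f^*\mathcal O(-1)$ is a subbundle of the pull-back of
$\ell_1\oplus\dots\oplus\ell_{d+1}$. Denote by $\lambda_j$ its projection to the
$j$-th summand.

If $x_a$ vanishes on $L_1,\dots,L_{d+1}$, then $\ev_i^*x_a=0$. Otherwise $x_a$
is non-zero on exactly one of them, say $L_j$, and
$$\ev_i^*x_a=\ev_j^*x_a\cdot\lambda_j|_{S_i}.$$
The divisor of the first factor is one of the $Z_\nu$ of the second kind. It
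remains to show that the second factor has a reduced divisor contained in the
boundary.

The section $\lambda_j$ vanishes nowhere on $S_j$, and it vanishes on the $d$
sections $S_{j'}$ with $j'\le d+1$ and $j'\ne j$. On a smooth fiber these are
all its zeros, and they are simple. So $\lambda_j|_{S_i}$ can vanish only on the
boundary.

Take a small disc transverse to the boundary at a curve $C_1\cup C_2$ with one
node, where $S_j$ meets $C_1$. The universal curve over this disc is a smooth
surface, on which $C_2^2=-1$. The divisor of $\lambda_j$ on this surface is
$\sum_{j'} S_{j'}+wC_2$ for some $w\ge0$. Let $d_2$ be the degree of $f$ on
$C_2$, and let $n_2$ be the number of the $S_{j'}$ meeting $C_2$. Intersecting
with $C_2$ gives $d_2=n_2-w$. The corresponding $n_2$ points are independent, so
$n_2\le d_2+1$, that is $w\le1$. Finally $S_i$ is disjoint from the $S_{j'}$ and
transverse to the central fiber. So $\lambda_j|_{S_i}$ vanishes to order at
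most~$1$.
\end{proof}

\subsection{Maximality}

\begin{prop}\label{independent}
If $\sum_{j=1}^{d+1}(n+1-l_j)\le n+1$, then the problem is maximal.
\end{prop}

\begin{proof}
By Lemmas \ref{X} and \ref{adapted}, we can apply Lemma \ref{corners} to $X$ and
to the line bundles $\ev_i^*\mathcal O(1)$ for $i>d+1$, the $i$-th one being
repeated $l_i$ times. We get a non-empty open set of real equations for
$L_{d+2},\dots,L_\gamma$ such that all solutions are real. The group
$PGL_{n+1}(\R)$ acts transitively on real independent tuples
$(L_1,\dots,L_{d+1})$ of given dimensions. Translating by it, we obtain a
non-empty open set of maximal configurations.
\end{proof}

\section{Maximal configurations for tangent conics}\label{sec:conics}

We keep the hypotheses of Theorem \ref{tangent}. A \textit{marked conic} is a
smooth conic in $\CP^s$ with one point on it for each constraint, these points
being allowed to coincide. Marked conics form a smooth real variety $\M$. A
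\textit{solution} is a marked conic which satisfies each constraint at the
corresponding point.

We identify $\CP^s$ with $P(\Pol_s)$, and we denote by $h_z$ the linear form on
$\Pol_s$ given by evaluation at $z$. A smooth conic has a parameterization
$$\tau\longmapsto F(z,\tau)=A(z)\tau^2+2B(z)\tau+C(z),$$
where $A,B,C\in\Pol_s$ are linearly independent. It is unique up to the action
of $GL_2(\C)$ on the homogeneous coordinates of $\tau$. The conic meets (resp.\
is tangent to) a subspace at $\tau_j$ if and only if $h(F)$ has a root (resp.\ a
double root) at $\tau_j$ for every equation $h$ of this subspace. Here $h(F)$
may be zero. We put
$$D=B^2-AC\in\Pol_{2s}.$$

\subsection{Secant configurations}
Write $\sum k_j=2s+1+g$ with $g\ge0$. Since $2\sum k_j-\alpha\le3s-1$, the
number of indices with $k_j=1$ is at least
$$2\alpha-\sum k_j\ \ge\ 3\sum k_j-6s+2\ =\ 3g+5 .$$
So we can number all the constraints from $0$ to $m$ in such a way that those
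numbered $0,\dots,g$ are tangencies to hyperplanes. Let $J_T$ be the set of
indices of the other tangency conditions, and $J_L$ that of the incidence
conditions.

Choose finite sets $\Delta_0,\dots,\Delta_m\subset\R$ to which Lemma
\ref{pencils} applies, and such that:
\begin{itemize}
\item $\Delta_j=\{z_j,z'_j\}$ has two elements if $j\le g$, and $|\Delta_j|$ is
the codimension of the $j$-th subspace if $j>g$;
\item the convex hulls of the $\Delta_j$ are pairwise disjoint;
\item the sets $\Delta_j$ with $j\in J_T$ lie to the left of all the others.
\end{itemize}
The hypotheses of Theorem \ref{tangent} give
\begin{equation}\label{count}
\sum_{j\in J_T}|\Delta_j|=2s\qquad\text{and}\qquad
\sum_{j=1}^m(|\Delta_j|-1)=s-2 .
\end{equation}
Let $\theta$ be the monic polynomial of degree $2s$ which vanishes on the
$\Delta_j$ with $j\in J_T$. It is positive on all the other $\Delta_j$.

\begin{defn}
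For $\eps\ge0$, the secant configuration $\omega_\eps$ consists of the subspaces
with the following equations:
\begin{itemize}
\item $h_{z_0}+\eps h_{z'_0}$ for $j=0$;
\item $h_{z_j}+h_{z'_j}$ for $1\le j\le g$;
\item all $h_z$ with $z\in\Delta_j$ for $j>g$.
\end{itemize}
\end{defn}

\begin{lem}\label{compact}
Consider a sequence of configurations converging to $\omega_0$, and a solution
for each of them. Then a subsequence of these solutions converges in $\M$ to a
solution for $\omega_0$. Moreover $D=0$ for every solution for $\omega_0$.
\end{lem}

\begin{proof}
Associate to a conic its dual quadric $Q(h)=h(B)^2-h(A)h(C)$. This identifies
the space of smooth conics with the locus of rank $3$ in the projective space of
quadratic forms on $\Pol_s^*$. If the conic is tangent to a subspace, then $Q$
vanishes on the equations of this subspace.

After passing to a subsequence, the dual quadrics of our solutions converge to a
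non-zero form $Q_0$ of rank at most $3$. The polynomial $z\mapsto Q_0(h_z)$ has
degree at most $2s$. It vanishes at $z_0$ and at the roots of $\theta$, so it is
zero. If $Q_0$ had rank at most $2$, we would have $Q_0(h)=h(P_1)h(P_2)$ with
$P_1,P_2\in\Pol_s$ non-zero, and this polynomial would be $P_1P_2\ne0$. So the
conics converge to a smooth conic, for which $D(z)=Q_0(h_z)=0$. A further
subsequence makes the marked points converge. The last assertion is the case of
a constant sequence.
\end{proof}

\begin{lem}\label{limit}
The configuration $\omega_0$ has finitely many solutions, and they are all real.
Each of them can be written as
$$F=b(z)\,u(z,\tau)^2,\qquad u=p(z)\tau+q(z),$$
where $b,p,q$ are real polynomials, $p$ and $q$ are coprime, and $p$ has no root
in $\bigcup_j\Delta_j$. If $\mu$ is the degree of $\rho=q/p$, then:
\begin{enumerate}
\item[(a)] $b$ has degree $s-2\mu$, and its roots are simple and lie in
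$\Delta_1\cup\dots\cup\Delta_m$;
\item[(b)] for $j\ge1$, the set $\Delta'_j=\{z\in\Delta_j:b(z)\ne0\}$ is
non-empty, and a point $z\in\Delta_j$ satisfies $u(z,\tau_j)=0$ if and only if
$z\in\Delta'_j$;
\item[(c)] $u(z_0,\tau_0)=0$ and $u(z'_0,\tau_0)\ne0$;
\item[(d)] $\sum_{j=1}^m(|\Delta'_j|-1)=2\mu-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b=\gcd(A,B,C)$. Since $B^2=AC$, we have $(A,B,C)=b\,(p^2,pq,q^2)$ with $p$
and $q$ coprime. Here $\deg b\le s-2\mu$, and $\mu\ge1$ because $A,B,C$ are
independent.

The function $\rho$ is constant on $\Delta'_j$ for every $j\ge1$. For $j>g$, its
value is $-\tau_j$. For $1\le j\le g$, this follows from the vanishing of the
discriminant of $F(z_j,\tau)+F(z'_j,\tau)$, which is
$$-b(z_j)\,b(z'_j)\,\big(p(z_j)q(z'_j)-p(z'_j)q(z_j)\big)^2 .$$
Lemma \ref{pencils} and \eqref{count} now give
$$2\mu-2\ \ge\ \sum_{j=1}^m\max(|\Delta'_j|-1,0)\ \ge\
\sum_{j=1}^m(|\Delta'_j|-1)\ \ge\ s-2-\deg b\ \ge\ 2\mu-2 .$$
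So equality holds throughout. This proves (a) and (d), and shows that the
$\Delta'_j$ are non-empty. By (a) and Lemma \ref{pencils}(a), there are finitely
many possibilities for the conic, and we can take $b,p,q$ real. As the pencil
has no base point, we can choose its real basis so that $p$ has no root in
$\bigcup_j\Delta_j$.

For $1\le j\le g$, the polynomial $b$ has no root strictly between $z_j$ and
$z'_j$. Since $A=bp^2$, we get:
\begin{equation}\label{signs}
A(z_j)\text{ and }A(z'_j)\text{ are not both zero, and }A(z_j)A(z'_j)\ge0 .
\end{equation}
Hence $F(z_j,\tau)+F(z'_j,\tau)$ is a non-zero multiple of
$(\tau+\rho(\Delta'_j))^2$. Thus $\tau_j=-\rho(\Delta'_j)$ for all $j\ge1$, and
likewise $\tau_0=-\rho(z_0)$. So the marked points are real, finite, and
determined by the conic.

Finally, $\rho$ cannot be constant on $\Delta_0$, nor on a subset of $\Delta_j$
strictly larger than $\Delta'_j$, since either would violate \eqref{plucker}.
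This proves (b) and (c).
\end{proof}

\subsection{Conics tangent to 8 planes in $\CP^3$}
We first illustrate the construction. Here $s=3$ and $g=1$, so $\mu=1$ and $b$
has one root, which lies in $\Delta_1$. There are two solutions for $\omega_0$,
namely
$$(z-z_1)(\tau+z)^2\qquad\text{and}\qquad(z-z'_1)(\tau+z)^2,$$
whereas a generic configuration has four. Both limit solutions are double, and
each could a priori deform into a pair of conjugate conics.

Consider a solution for $\omega_\eps$ near the first one. Its polynomial $A$ has
a root $a$ near $z_1$, and $B(a)^2=D(a)$. So what matters is the sign of $D$
near $z_1$, and similarly near $z'_1$ for the second one. Six of the planes
force $D=\kappa\theta$ for some constant $\kappa$. We will see that the moving
plane makes $\kappa$ positive to first order, because $b$ has the same sign at
$z_0$ and $z'_0$. As $\theta$ is positive on $\Delta_1$, both square roots are
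real.

\subsection{General case}
Theorem \ref{tangent} is contained in the next proposition. Its proof uses Lemma
\ref{span}, which is postponed to section \ref{sec:coord}.

\begin{prop}\label{conics}
For every small $\eps>0$, all solutions for $\omega_\eps$ are real and simple.
Moreover, every real configuration sufficiently close to $\omega_\eps$ is
maximal.
\end{prop}

\begin{proof}
Let $x\in\M$ be a solution for $\omega_0$, written as in Lemma \ref{limit}.
Choose a real slice through $(F,\tau_0,\dots,\tau_m)$ transverse to the orbit of
$GL_2(\C)$. Then the $\tau_j$ and the coefficients of $A,B,C$ become analytic
functions on a neighborhood of $x$ in $\M$, real at real points. For
$z\in\Delta_j$, put
$$F_z=F(z,\tau_j)\qquad\text{and}\qquad
R_z=\tfrac12\,\partial_\tau F(z,\tau_j)=A(z)\tau_j+B(z),$$
so that
\begin{equation}\label{square}
A(z)F_z=R_z^2-D(z).
\end{equation}

We work in the ring of germs of real analytic functions at
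$(x,0)\in\M\times\R$, the last coordinate being $\eps$. The solutions for
$\omega_\eps$ are the complex zeros of the ideal $I$ generated by
$$\begin{array}{ll}
F_{z_0}+\eps F_{z'_0},\quad R_{z_0}+\eps R_{z'_0},&\\[2pt]
F_{z_j}+F_{z'_j},\quad R_{z_j}+R_{z'_j}&\text{for }1\le j\le g,\\[2pt]
F_z,\quad R_z&\text{for }z\in\Delta_j,\ j\in J_T,\\[2pt]
F_z&\text{for }z\in\Delta_j,\ j\in J_L.
\end{array}$$
We write $\equiv$ for congruence modulo $I$. A germ is \textit{positive} if its
value at $(x,0)$ is positive. A real analytic function $y$ on $\M$ vanishing at
$x$ is \textit{admissible} if $y\equiv\eps c'$ for some germ $c'$, or
$y^2\equiv\eps c'$ for some positive germ $c'$. We claim that the following
functions, which vanish at $x$ by Lemma \ref{limit}, are admissible:
\begin{equation}\label{list}
\text{the coefficients of }D,\qquad R_{z_0},\qquad
F_z\text{ and }R_z\ \text{ for }z\in\Delta_1\cup\dots\cup\Delta_m .
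\end{equation}

By \eqref{square}, we have $D(z)\equiv0$ at each of the $2s$ roots of $\theta$.
Hence $D\equiv\kappa\theta$, where $\kappa$ is the coefficient of $z^{2s}$ in
$D$. At $z_0$, the same identity gives
$$\kappa\,\theta(z_0)\ \equiv\ R_{z_0}^2-A(z_0)F_{z_0}\ \equiv\
\eps\left(A(z_0)F_{z'_0}+\eps R_{z'_0}^2\right).$$
The value of the last factor at $(x,0)$ is
$b(z_0)\,b(z'_0)\,p(z_0)^2\,u(z'_0,\tau_0)^2$. It is positive, because
$u(z'_0,\tau_0)\ne0$ and $b$ has no root in the convex hull of $\Delta_0$. Since
$\theta(z_0)>0$, we obtain
\begin{equation}\label{key}
D\equiv\eps\,c\,\theta\qquad\text{with $c$ a positive germ.}
\end{equation}
So the coefficients of $D$ are admissible, and so is
$R_{z_0}\equiv-\eps R_{z'_0}$. Now let $z\in\Delta_j$ with $j\ge1$.
\begin{itemize}
\item If $j\in J_T$, then $F_z\equiv R_z\equiv0$.
\item If $j\in J_L$, then $F_z\equiv0$, and $R_z^2\equiv\eps c\,\theta(z)$ by
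\eqref{square} and \eqref{key}. Here $\theta(z)>0$.
\item If $1\le j\le g$, write $\Delta_j=\{z,z'\}$. Multiply \eqref{square} at
$z$ by $A(z')$, multiply \eqref{square} at $z'$ by $A(z)$, and add. We get
$$R_z^2\ \equiv\ R_{z'}^2\ \equiv\
\eps\,c\,\frac{A(z')\theta(z)+A(z)\theta(z')}{A(z)+A(z')}.$$
By \eqref{signs}, the fraction is a well-defined positive germ. One of $A(z)$
and $A(z')$ is a unit. So by \eqref{square}, one of $F_z$ and $F_{z'}$ is
congruent to a multiple of $\eps$. Then both are, since $F_z\equiv-F_{z'}$.
\end{itemize}
This proves the claim.

By Lemma \ref{span}, some of the functions \eqref{list} form a system of real
local coordinates on $\M$ at $x$. In these coordinates, $I$ contains a system of
equations to which Lemma \ref{roots} applies. So $x$ has a compact neighborhood
in which, for all small $\eps>0$, the solutions for $\omega_\eps$ are real and
simple.

Let $\mathcal K$ be the union of these neighborhoods over the finitely many
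solutions for $\omega_0$. By Lemma \ref{compact}, all solutions for all
configurations close to $\omega_0$ lie in $\mathcal K$. This gives the first
assertion. As $\mathcal K$ is compact, it also gives the second.
\end{proof}

\subsection{Local coordinates at a limit conic}\label{sec:coord}

\begin{lem}\label{span}
The differentials of the functions \eqref{list} span the cotangent space of $\M$
at $x$.
\end{lem}

\begin{proof}
The formulas defining these functions make sense on the space of all tuples
$(F,\tau_0,\dots,\tau_m)$, and they vanish along the orbit of $GL_2(\C)$
corresponding to $x$. Let $(\dot F,\dot\tau_0,\dots,\dot\tau_m)$ be a tangent
vector annihilated by their differentials. We have to show that it is tangent to
this orbit.

First, we have
$$0=\dot D=2B\dot B-A\dot C-C\dot A=-b\,(q^2\dot A-2pq\dot B+p^2\dot C).$$
So $\dot F$ vanishes at $\tau=-q/p$. Since $p$ and $q$ are coprime, Gauss's
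lemma gives $\dot F=uw$, where $w$ is a polynomial of degree at most $s-\mu$ in
$z$ and at most $1$ in $\tau$.

Next, let $z\in\Delta_j$ be a root of $b$. As $F(z,\cdot)=0$, the vanishing of
the differentials of $F_z$ and $R_z$ says that $\dot F(z,\cdot)$ has a double
root at $\tau_j$. By Lemma \ref{limit}(b) we have $u(z,\tau_j)\ne0$, so
$w(z,\cdot)=0$. By Lemma \ref{limit}(a), it follows that $b$ divides $w$, and
that
$$\dot F=2b\,u\,\dot u,\qquad \dot u=\dot p\,\tau+\dot q,\qquad
\dot p,\dot q\in\Pol_\mu .$$
Thus $\dot F$ is obtained by deforming $u$ and keeping $b$ fixed.

Along such a deformation we have $R_z=b(z)p(z)^2(\tau_j+\rho(z))$. Hence
\begin{equation}\label{first order}
\dot\rho(z)=-\dot\tau_j\ \text{ for }z\in\Delta'_j,\ j\ge1,
\qquad\text{and}\qquad\dot\rho(z_0)=-\dot\tau_0 .
\end{equation}
In particular $\rho$ remains constant on each $\Delta'_j$ to first order. By
Lemma \ref{limit}(d) and Lemma \ref{pencils}(b), the polynomials $\dot p$ and
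$\dot q$ lie in $\langle p,q\rangle$. After subtracting a vector tangent to the
orbit, we may therefore assume that $\dot u=0$. Since no $\Delta'_j$ is empty,
\eqref{first order} then gives $\dot\tau_j=0$ for all $j$.
\end{proof}

\end{document}
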